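\documentclass{ws-mpla}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\markboth{Neutrino mixing and decoherence from two spectra}
{Neutrino mixing and decoherence from two spectra}

\title{NEUTRINO MIXING AND GENERAL DECOHERENCE FROM TWO SPECTRA AT ONE BASELINE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study the degeneracy problem of long baseline experiments without assuming that three family propagation is unitary. The fit allows arbitrary non-standard matter interactions and arbitrary Lindblad decoherence, with 72 unknowns for each integer power of the energy. The powers are unknown too, and only the $1/E$ term is required to be a pure mass term. We prove that, in uniform matter, the golden and silver spectra at one baseline and for one polarity determine all these parameters together with the mass splittings, the mixing angles and $\delta$, up to flavor rephasings and the known generalized mass ordering symmetry. This holds if Nature follows standard oscillations in matter. It also holds for almost every dissipator, provided $\det(|U_{\alpha j}|^2)\neq0$. Explicit continuous families of fake solutions show that the second channel, the determinant condition and the condition on the $1/E$ term are all needed.
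\end{abstract}

\ccode{PACS Nos.: 14.60.Pq, 03.65.Yz}

\section{Introduction: status of the degeneracy problem, and what remains open.}

Three family oscillations describe the solar, atmospheric, reactor and accelerator data with two mass splittings, three angles and a CP phase $\delta$. The angle $\theta_{13}$ is now well measured, and attention has moved to $\delta$, the octant of $\theta_{23}$ and the mass ordering~\cite{nufit}. Their extraction is hindered by the intrinsic~\cite{burguet}, sign~\cite{sign} and octant~\cite{octant} ambiguities, which together form the eightfold degeneracy~\cite{barger}.

A neutrino factory (NF) offers two appearance channels from a $\nu_e$ beam: the golden one, $\nu_e\to\nu_\mu$~\cite{golden}, and the silver one, $\nu_e\to\nu_\tau$~\cite{silver}. Mena~\cite{mena}, building on Ref.~\cite{burguet2}, combined them with a superbeam (SB). In simulated fits with three baselines, both polarities and an ideal $\tau$ detector, the fake solutions in the $(\theta_{13},\delta)$ plane were eliminated down to $\theta_{13}\sim0.6^\circ$. The degeneracies have since been solved analytically in many settings~\cite{meloni,uchinami,cmp,han}, and the local identifiability of the six standard parameters has been analyzed in Ref.~\cite{lu}.

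What happens if the fit does not assume standard propagation? Two kinds of effects have to be considered:
\begin{itemize}
\item Non-standard interactions change the Hamiltonian. They can imitate $\theta_{13}$~\cite{hsv}, and they give rise to an exact symmetry which reverses the mass ordering~\cite{coloma}.
\item An environment makes the evolution non-unitary, with rates that are usually taken to scale as an integer power of the energy~\cite{lisi,benatti,gago,deromeri}. A single damping rate already gives a degeneracy with $\delta$, which can be lifted by combining several energies~\cite{carpio}. The impact of particular dissipators on precision measurements is studied in Refs.~\cite{barenboim,loulijat}.
\end{itemize}
The general Markovian evolution of three families contains 72 parameters at each energy, while a detector only sees the flavor diagonal of the density matrix. To our knowledge, it has not been established whether oscillation experiments can disentangle these parameters from each other and from the mixing matrix.

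In the present study we show that the golden and silver channels can, at a single baseline and with a single polarity. No oscillation parameter is taken as external input and none is assumed to be small. We first extract the six oscillation parameters for an arbitrary density profile (Sec.~2), and exhibit the new degeneracies (Sec.~3). The main result, the determination of the complete evolution equation, is proved in Sec.~4. Superbeams and binned data are treated in Sec.~5.\footnote{All results are analytic. They concern the existence of fake solutions, and are not sensitivity forecasts for a given exposure.}

\section{Measurement of masses \emph{and} mixings through the golden and silver channels.}

The flavor density matrix obeys $d\rho/ds=\G\rho$ along the path $0\le s\le L$, with
\begin{equation}
\G\rho=-i[H,\rho]+\sum_{a,b=1}^{8}\gamma_{ab}\Big(F_a\rho F_b-\tfrac12\{F_bF_a,\rho\}\Big).
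\label{gks}
\end{equation}
The $F_a$ are an orthonormal basis of traceless Hermitian matrices. Every linear map which preserves Hermiticity and has traceless images can be written uniquely in this form, with $H$ traceless and Hermitian (8 parameters) and $\gamma$ Hermitian (64 parameters). The evolution is completely positive if and only if $\gamma\ge0$~\cite{gks,lindblad}, and we then call $\G$ \emph{physical}. Physical generators form a closed cone. For each of them $e^{s\G}$ maps density matrices to density matrices, and is therefore bounded for $s\ge0$.

By a \emph{model} we mean a position independent generator
\begin{equation}
\G(E)=\sum_{n=p}^{q}E^n\,\G_n,\qquad \G_{-1}=\A\equiv-\frac i2\,[M,\,\cdot\,],
\label{model}
\end{equation}
which is physical for all $E>0$. The integers $p\le-1$ and $q\ge0$ are arbitrary, and $M=U\,\mathrm{diag}(m_j^2)\,U^\dagger$, with the $m_j^2$ shifted so that $\tr M=0$. The standard matter potential and non-standard interactions are contained in $\G_0$. With $\rho_e=\kb ee$ and $C\rho=(\rho_{\mu\mu},\rho_{\tau\tau})$, the golden and silver spectra are
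\begin{equation}
P(E)\equiv(P_{e\mu},P_{e\tau})=C\,e^{L\G(E)}\rho_e .
\label{spectra}
\end{equation}
A \emph{clone} of the true model is any model with the same $P(E)$ on some energy interval, at the same $L>0$. Since $P$ is analytic for $E\ne0$, the two spectra then agree at all complex $E\neq0$.

Two transformations leave every flavor probability unchanged. One is a rephasing of the flavor states. The other is conjugation of $\G$ by $\rho\to\rho^T$, which sends $H\to-H^*$ and complex conjugates the Lindblad operators. We call it the \emph{mirror}; it is the generalized mass ordering degeneracy of Ref.~\cite{coloma}. Models related by these transformations will be called \emph{copies} of each other. The mirror reverses the sign of the energy independent part of $H_{ee}-H_{\mu\mu}$, so it is excluded as soon as this sign is known.

We always take the true $M$ to be \emph{regular}: no $U_{\alpha j}$ vanishes, and the six differences $m_j^2-m_k^2$, $j\ne k$, are distinct. The measured parameters satisfy both requirements~\cite{nufit}. Nothing is assumed about the fitted matrix $M'$.

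We start with a property of vacuum oscillations which will be used three times.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $M$ be regular, and let $\sigma$ have no vanishing off-diagonal entry in the mass basis. Suppose that $Ce^{t\A}\sigma=Ce^{t\A'}\sigma'$ for all real $t$, for some $M'$ and $\sigma'$. Then $M'$ is a copy of $M$. If the two have the same eigenvalues, they differ only by a rephasing.}
\medskip

The $\beta$ component of the left side is $\sum_{jk}U_{\beta j}U^*_{\beta k}\sigma_{jk}\,e^{-i(m_j^2-m_k^2)t/2}$, and all six nonzero frequencies are present. Hence $M'$ has the same six differences. Three points on a line are fixed by their distances up to translation and reflection, so $m_j'^2=\pm m_j^2$ with a common sign. Applying the mirror if necessary, we take the upper sign. The coefficients of each frequency are then equal and nonzero on both sides. Dividing the golden coefficient by the silver one gives
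\begin{equation}
r_jr_k^*=r_j'r_k'^*\quad(j\ne k),\qquad r_j\equiv U_{\mu j}/U_{\tau j}.
\end{equation}
Let $\{j,k,l\}=\{1,2,3\}$. Since $|r_j|^2=(r_jr_k^*)(r_lr_j^*)/(r_lr_k^*)$, the $r'_j$ equal the $r_j$ up to a common phase, which we absorb in $\nu_\mu$. Orthonormality of the $\mu$ and $\tau$ rows gives $\sum_i|U_{\tau i}|^2(r_i-r_k)(r_i-r_l)^*=1+r_kr_l^*$. Only $i=j$ contributes, so that
\begin{equation}
|U_{\tau j}|^2=\frac{1+r_kr_l^*}{(r_j-r_k)(r_j-r_l)^*}.
\end{equation}
The denominator is nonzero because $|U_{\mu j}U_{\tau k}-U_{\mu k}U_{\tau j}|=|U_{el}|$. The $\mu$ and $\tau$ rows are thus fixed up to column phases, and unitarity fixes the $e$ row up to a phase. This proves the lemma.\footnote{The reconstruction is akin to that of the quark mixing matrix from the angles of its unitarity triangles~\cite{akl}.}

A first consequence does not even require uniform matter.

\medskip\noindent\textbf{Result A.} \emph{Let the true and the fitted generators both have the form $\A/E+\sum_{n\ge0}E^n\G_n(s)$, with finitely many terms and with arbitrary integrable linear maps $\G_n(s)$. If their golden and silver spectra agree on an interval, $M'$ is a copy of $M$.}
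\medskip

The spectra are again analytic, so we may let $E\to0^+$ and use the secular approximation~\cite{davies}, which is exact in this limit. Write $\rho(s)=e^{s\A/E}\sigma_E(s)$. Then $d\sigma_E/ds=B_E\sigma_E$, where $B_E=e^{-s\A/E}\G_0(s)e^{s\A/E}$ up to terms of order $E$ in the $L^1$ norm. Let $\bar B(s)$ be the block diagonal part of $\G_0(s)$ with respect to the eigenspaces of $\A$, and let $d\sigma/ds=\bar B\sigma$, $\sigma(0)=\rho_e$. We have
\begin{equation}
\sigma_E(s)-\sigma(s)=\int_0^sB_E\,(\sigma_E-\sigma)+\int_0^s(B_E-\bar B)\,\sigma .
\end{equation}
The last integral tends to zero by the Riemann--Lebesgue lemma. It does so uniformly in $s$, because its integrand has an integrable bound independent of $E\le1$. Gronwall's inequality gives $\sigma_E\to\sigma$, and hence $P(E)=Ce^{L\A/E}\sigma(L)+o(1)$. The same holds for the fitted generator.

A finite sum of oscillating exponentials in $t=L/E$ which tends to zero as $t\to\infty$ vanishes identically. Therefore $Ce^{t\A}\sigma(L)=Ce^{t\A'}\sigma'(L)$ for all $t$. For regular $M$ each $\kb jk$, $j\ne k$, spans an eigenspace of $\A$. Thus $\sigma_{jk}(L)$ equals $U^*_{ej}U_{ek}$ times an exponential and is not zero. Lemma~1 completes the proof.

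\section{Continuous families of degenerate solutions.}

Do the probabilities at a fixed energy also determine the rest of the generator, if they are known at all baselines? They do not. Let $T$ be an invertible real-linear map of Hermitian matrices which fixes $\rho_e$ and does not alter the flavor diagonal of any matrix. Then
\begin{equation}
\G'=T^{-1}\G\,T
\label{similar}
\end{equation}
gives the same $P$ at every $L$. The map $T-1$ vanishes on $\rho_e$ and takes values in the six off-diagonal directions, so it contains $8\times6=48$ free parameters. This is the usual similarity ambiguity of system identification~\cite{kalman,burgarth}. It is absent from standard fits because it does not preserve the Hamiltonian form of $\G$.

Part of this freedom can survive when all energies are measured. Call a model \emph{strictly dissipative} if every nonzero $\G_n$ with $n\ne-1$ has $\gamma_n>0$. For given powers this is an open set of models, and it includes arbitrarily weak decoherence. The inequalities $\gamma_n>0$ are preserved by Eq.~(\ref{similar}) for any constant, trace preserving $T$ close to the identity. We find three families of fake solutions.

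\begin{enumerate}
\item \emph{Vanishing determinant.} Let $W_{\alpha j}=|U_{\alpha j}|^2$, with rows $W_e$, $W_\mu$, $W_\tau$ adding up to ${\bf 1}=(1,1,1)$. Expanding $2\det W=\det(W_e,W_\mu-W_\tau,{\bf 1})$ in the standard parametrization gives
\begin{align}
\det W={}&\cos2\theta_{12}\cos2\theta_{13}\cos2\theta_{23}\nonumber\\
&-\tfrac12\,s_{13}(1-3s_{13}^2)\sin2\theta_{12}\sin2\theta_{23}\cos\delta .
\label{detW}
\end{align}
This determinant is known from the flavor propagation of cosmic neutrinos~\cite{fhw}. For $s_{12}^2=0.31$ and $s_{13}^2=0.022$ it vanishes on the curve $\theta_{23}\simeq45^\circ-5^\circ\cos\delta$, which crosses the allowed region.

On that curve choose a real $z\ne0$ with $Wz=0$. The matrix $Z=\sum_jz_j\kb jj$ has zero flavor diagonal and commutes with $M$. Hence $T\rho=\rho+t\,Z\,\tr(Z\rho)$ commutes with $\A$, fixes the three flavor projectors and preserves all flavor diagonals. For small $t$, Eq.~(\ref{similar}) turns a strictly dissipative model into a model with the same $M$ and the same \emph{nine} probabilities at all $E$ and $L$. Different values of $t$ give different models, except in the non-generic case in which $Z$ is an eigenvector of every $\G_n$.

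\item \emph{The golden channel alone.} Let $\det W\ne0$, and put $U'_{ej}=e^{y_j}U_{ej}$ and $U'_{\mu j}=e^{-y_j}U_{\mu j}$. These rows are orthogonal for all real $y$. Their two normalization conditions have independent gradients at $y=0$, and so define a curve through that point. Along it, complete $U'$ to a unitary matrix close to $U$, keep the masses, and define
\begin{equation}
T\kb{j'}{k'}=e^{-y_j-y_k}\kb jk\quad(j\neq k),\qquad
T\sum_jx'_j\kb{j'}{j'}=\sum_jx_j\kb jj .
\end{equation}
Here $x$ is the unique solution of
\begin{equation}
{\bf 1}\cdot x={\bf 1}\cdot x',\quad W_\mu\cdot x=W'_\mu\cdot x',\quad
W_e\cdot x=\frac{W_e\cdot W_e}{W_e\cdot W'_e}\;W_e\cdot x' .
\end{equation}
By construction $T$ preserves the trace and $\rho_{\mu\mu}$, obeys $T\A'=\A T$, and tends to the identity as $y\to0$. Since $W'_\mu\cdot W'_e=W_\mu\cdot W_e$, it maps $x'=W'_e$ to $x=W_e$, and therefore $T\rho_e=\rho_e$. A strictly dissipative model thus shares its golden probability, at all $E$ and $L$, with a continuum of models with different $|U_{ej}|$.

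\item \emph{Decoherence scaling as $1/E$.} Go beyond Eq.~(\ref{model}) by adding the term $-(g/E)(\rho-\tfrac13\tr\rho)$, $g>0$, to standard oscillations in matter. Its $\gamma$ is a positive multiple of the identity. Let $T$ multiply each $\rho_{\alpha\beta}$ by $\eta_{\alpha\beta}=\eta_{\beta\alpha}^*$, where $\eta_{\alpha\alpha}=1$ and $\eta_{e\mu}=\eta_{\mu\tau}=\eta_{\tau e}=e^{i\phi}$. This map commutes with the matter term and with the new term. For small $\phi$ the generator (\ref{similar}) is therefore physical, and it has the same nine probabilities.

The Hamiltonian in Eq.~(\ref{gks}) is $H=i(Y-Y^\dagger)/6$, where $Y_{\alpha\kappa}=\sum_\beta\langle\alpha|\,\G(\kb\kappa\beta)\,|\beta\rangle$. It follows that $M'_{\alpha\kappa}=\frac13M_{\alpha\kappa}\sum_\beta\eta_{\kappa\beta}/\eta_{\alpha\beta}$, and so
\begin{equation}
M'_{e\mu}M'_{\mu\tau}M'_{\tau e}=\Big(\frac{2e^{-i\phi}+e^{2i\phi}}3\Big)^3M_{e\mu}M_{\mu\tau}M_{\tau e}.
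\end{equation}
The prefactor has the phase $-\phi^3+O(\phi^5)$, and the imaginary part of the product is proportional to the Jarlskog invariant. A CP conserving $M$ with nonzero off-diagonal entries is thus exactly imitated by a CP violating one.
\end{enumerate}

\section{Resolving the degeneracies of the full generator}

The standard remedies for the eightfold degeneracy are a second baseline~\cite{burguet}, a second facility~\cite{burguet2} or a second channel~\cite{silver}. None of them removes the freedom (\ref{similar}) at a given energy. In control theory, an open quantum system can be identified up to a constant similarity when its controls can be varied in time~\cite{burgarth}. Here the only control is the energy, which stays constant during the flight. Constant controls are known to be insufficient for generic bilinear systems with a single output, even if it is recorded at all times~\cite{sontag}.

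We have two outputs, at one value of the time. We will show that they force the similarity $T(E)$ to be a rational function of $E$ without poles, and hence a constant. The construction of $T$ is Kalman's~\cite{kalman}, and the eigenvector criterion below is the observability test of Ref.~\cite{hautus}. A related idea, that a polynomial matrix is fixed by its spectral curve and its eigenvector bundle, is classical in integrable systems~\cite{beauville}.

\subsection{Exploiting the energy dependence of the two channels}

Let $K(E)=\sum_nE^nK_n$ be the restriction of $\G(E)$ to the eight dimensional space of traceless matrices, and let $u(E)=\G(E)\rho_e$. The pair $(K,u)$ is equivalent to $\G$. It is real in the basis $F_a$ when $E$ is real, and the eigenvalues of $\G$ are zero and those of $K$. We call a complex eigenvector \emph{dark} if its flavor diagonal vanishes. For traceless matrices this means that it is annihilated by $C$. We need two algebraic conditions on the true model:
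\begin{itemize}
\item[(a)] The polynomial $\chi(E,z)=\det(z-K(E))$ is irreducible over the field $\Cx(E)$ of rational functions.
\item[(b)] There is no dark eigenvector of $K_p$, of $K_q$, or of $K(E)$ at any complex $E\ne0$.
\end{itemize}
For regular $M$, the map $K_{-1}$ has no dark eigenvector if and only if $\det W\ne0$. Indeed, its eigenvectors are the multiples of $\kb jk$, $j\neq k$, which are not dark, and the traceless matrices $\sum_jz_j\kb jj$, whose flavor diagonal is $Wz$.

\medskip\noindent\textbf{Result B.} \emph{Let the true model have a regular $M$ with $\det W\neq0$, and satisfy} (a) \emph{and} (b). \emph{Then every clone is a copy of it, whatever powers of $E$ the clone contains.}
\medskip

We use the following classical fact.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $f_i$ and $\mu_i$ be algebraic functions of $E$ on a disc, with no difference $\mu_i-\mu_k$, $i\ne k$, constant. If $\sum_if_ie^{\mu_i}=0$, then all the $f_i$ vanish.}
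\medskip

To see this, take a shortest nontrivial relation, divide by its first term and differentiate. The result is a shorter relation, so each of its terms vanishes. Hence $(f_2/f_1)e^{\mu}$ is constant, where $\mu=\mu_2-\mu_1$, and $f=e^\mu$ is algebraic. On a compact Riemann surface carrying $f$ and $\mu$, the form $df/f=d\mu$ has only simple poles. But the non-constant $\mu$ has a pole, where $d\mu$ has at least a double one. This is a contradiction.

We now prove Result~B in four steps. Primes refer to the clone. We work on a small disc, centered on the positive real axis, on which the eigenvalues and spectral projectors of both generators are holomorphic. They are algebraic functions of $E$.

\medskip\noindent\emph{Step 1: the eigenvalues and their coefficients.}
By (a), the eigenvalues $\lambda_1,\dots,\lambda_8$ of $K$ are distinct and not constant. Their differences are not constant either. If $\lambda_j-\lambda_k=c$, the irreducible monic polynomials $\chi(E,z+c)$ and $\chi(E,z)$ share a root and so coincide, and their $z^7$ terms give $c=0$.

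The traceless matrix $\rho-\rho_e$ obeys $d(\rho-\rho_e)/ds=K(\rho-\rho_e)+u$, and $C\rho_e=0$. In terms of the spectral projectors $\Pi_j$ of $K$,
\begin{equation}
P=\sum_{j=1}^8R_j\,\big(e^{L\lambda_j}-1\big),\qquad R_j=\frac{C\,\Pi_ju}{\lambda_j}.
\label{modes}
\end{equation}
The vector $u$ is not identically zero, since $\A\rho_e\neq0$. By (a), $K$ has no proper invariant subspace over $\Cx(E)$, so the matrix
\begin{equation}
X=(u,Ku,\dots,K^7u)
\end{equation}
is invertible over that field. Each $\Pi_ju$ is then a nonzero eigenvector, and $R_j\not\equiv0$ by (b).

The spectrum of the clone is a combination, with algebraic coefficients, of $1$ and of the exponentials of at most eight eigenvalues. This remains true if $\G'$ has Jordan blocks. By Lemma~2, $K'$ must have an eigenvalue $\lambda_j'=\lambda_j+c_j$ for each $j$, with $c_j$ constant. These eight are distinct and not constant. Hence Eq.~(\ref{modes}) also holds for the clone, and Lemma~2 gives
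\begin{equation}
R'_je^{Lc_j}=R_j,\qquad \sum_jR'_j=\sum_jR_j .
\label{match}
\end{equation}
The monic polynomial $\chi'(E,z+c_1)$ has degree eight and the root $\lambda_1$, so it equals $\chi$. Thus $\lambda_j+c_j-c_1$ is a root of $\chi$, which forces $c_j=c_1\equiv c$. Moreover $8c=\tr K'-\tr K$ is real.

By Eq.~(\ref{match}), $(e^{-Lc}-1)\sum_jR_j=0$. At a generic $E>0$ we have $\sum_jR_j=-C\rho_\infty$, where $\rho_\infty=\rho_e-K^{-1}u$ is the only solution of $\G\rho=0$ with unit trace. A physical generator always has a stationary density matrix, obtained by time averaging, so $\rho_\infty\ge0$. If $C\rho_\infty$ vanished, positivity would give $\rho_\infty=\rho_e$ and hence $u=0$. Therefore $c=0$. We conclude that $\chi'=\chi$ and
\begin{equation}
CK^nu=\sum_jR_j\lambda_j^{n+1}=CK'^nu'\qquad\text{for all }n\ge0 .
\label{moments}
\end{equation}

\noindent\emph{Step 2: the powers of the energy.}
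Suppose that the highest nonzero coefficient $\G'_{q'}$ of the clone had $q'>q$. It is the limit of $E^{-q'}\G'(E)$ as $E\to+\infty$, so it is physical. By Step~1, the eigenvalues of $E^{-q'}\G'(E)$ are $O(E^{q-q'})$, so $\G'_{q'}$ is also nilpotent. Then $\exp(s\G'_{q'})$ is a bounded polynomial in $s\ge0$, and $\G'_{q'}=0$, a contradiction. The same argument for $E\to0^+$ excludes powers below $p$.

\medskip\noindent\emph{Step 3: the similarity is constant.}
Let $O$ be the $16\times8$ matrix with blocks $C,CK,\dots,CK^7$. By the Cayley--Hamilton theorem its kernel is invariant under $K$, and it is annihilated by $C$. A nonzero kernel would contain a dark eigenvector. Thus $O(E)$ has rank eight at every complex $E\ne0$.

Equation~(\ref{moments}) gives $OX=O'X'$, so $X'$ is invertible over $\Cx(E)$. Define the invertible rational matrix $T=XX'^{-1}$. Both $X^{-1}KX$ and $X'^{-1}K'X'$ are the companion matrix of $\chi$. Therefore
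\begin{equation}
OT=O',\qquad CT=C,\qquad Tu'=u,\qquad TK'=KT .
\label{T}
\end{equation}
Near any $E_0\ne0$, some eight rows of $O$ form an invertible matrix and $O'$ is regular. By the first equation, $T$ has no pole at $E_0$.

To examine $E=\infty$, multiply the $n$-th block of that equation by $E^{-nq}$. This replaces $K$ by $E^{-q}K\to K_q$, and $K'$ by $E^{-q}K'$, which is bounded by Step~2. Since $K_q$ has no dark eigenvector, the rescaled $O$ still has rank eight in the limit, and $T$ is bounded. Using $E^{-np}$ and $K_p$ in the same way, $T$ is bounded at $E=0$. A rational function with no pole on the Riemann sphere is constant.

\medskip\noindent\emph{Step 4: the constant is a symmetry.}
The $1/E$ terms of Eq.~(\ref{T}) read $T\A'\rho_e=\A\rho_e$ and $TK'_{-1}=K_{-1}T$. Together with $CT=C$ they give $Ce^{t\A'}\rho_e=Ce^{t\A}\rho_e$ for all $t$. By Lemma~1, $M'$ is a copy of $M$.

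Replace the clone by its copy with $M'=M$. This is again a clone, so Steps 1--3 apply to it. Now $T$ commutes with $K_{-1}$, and $CK_{-1}^n(T-1)=0$ for all $n$. As $\det W\ne0$, the map $K_{-1}$ has no dark eigenvector, and the rank argument of Step~3 gives $T=1$. Hence $K'=K$ and $u'=u$, which proves Result~B.

\subsection{How restrictive are the two conditions?}

Phenomenological studies usually take Hermitian Lindblad operators, that is, a real symmetric $\gamma$. The dissipator is then $-\frac12\sum\gamma_{ab}[F_a,[F_b,\rho]]$. It annihilates the identity and acts on traceless matrices as a real symmetric $8\times8$ matrix $D$. The linear map $\gamma\to D$ is injective between two spaces of dimension 36, and so it is bijective. These parameters alone are enough to enforce (a) and (b).

\medskip\noindent\textbf{Result C.} \emph{Fix any regular $M$ with $\det W\ne0$, and any values of the other coefficients in Eq.~(\ref{model}). Add a term $E^qD$ and, if $p<-1$, a term $E^p\tilde D$. Then} (a) \emph{and} (b) \emph{hold for all real symmetric $D$ and $\tilde D$ outside a set of measure zero.}
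\medskip

We let the symmetric matrices be complex, and use that a proper algebraic subset of $\Cx^{36}$ meets $\mathbb R^{36}$ in a set of measure zero.

For (b), a dark eigenvector at $E\neq0$ is specified by $E$, by its eigenvalue $z$, and by a ray $v$ in the six dimensional space of matrices with zero diagonal. These are $1+1+5=7$ complex parameters. For fixed values of them, $K(E)v=zv$ prescribes the vector $Dv$. This amounts to eight independent linear conditions, because $D\mapsto Dv$ is onto for any $v\ne0$. The offending $D$ therefore lie in an algebraic set of dimension at most $36-8+7=35$. The same count, without $E$, applies to $K_q$, and to $K_p$ if $p<-1$. If $p=-1$, the condition on $K_p$ is $\det W\ne0$.

For (a), note first that $K_p$ has a simple eigenvalue $z_0$. If $p=-1$, this follows from regularity. If $p<-1$, it holds for almost all $\tilde D$, since the discriminant is nonzero for a large diagonal $\tilde D$ with well separated entries. Fix such a $\tilde D$, and consider the polynomial
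\begin{equation}
\Phi(E,z,D)=\det\big(z-E^{-p}K(E)\big).
\end{equation}
Its part of highest degree in $D$ is $E^{8(q-p)}\det D$, and the determinant of a general symmetric matrix is irreducible. In any factorization of $\Phi$, one factor is thus independent of $D$ and divides $E^{8(q-p)}$. Since $\Phi$ is monic in $z$, that factor is constant. By Gauss' lemma, $\Phi$ is irreducible as a polynomial in $(E,z)$ over the field $\Cx(D)$.

Over the algebraic closure of this field, the irreducible factors of $\Phi$ are Galois conjugates of each other. The point $(E,z)=(0,z_0)$ does not depend on $D$. It is a zero of one factor, and hence of all of them. But $z_0$ is a simple root of $\Phi(0,z,D)=\det(z-K_p)$, so there is only one factor. The Bertini--Noether theorem~\cite{fried} states that a polynomial which is irreducible over the algebraic closure of the field of its parameters remains irreducible for all parameter values outside a proper algebraic subset. Rescaling $z$ by $E^{-p}$ gives (a), and Result~C follows.

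By Fubini's theorem, Result~B therefore applies to almost every model with given powers of $E$. It also applies to almost every model consisting of standard matter oscillations plus a Hermitian-operator dissipator proportional to $E^n$, $n\geq0$, however weak. In both cases the clone ranges over \emph{all} models. Smaller families, such as dissipators which are diagonal in the mass basis, require a separate check of (a) and (b). Result~A applies to them in any case if $p=-1$.

\subsection{The case of standard oscillations in matter}

Nature may have no decoherence at all. Then $K$ has two zero eigenvalues, and (a) fails. The conclusion nevertheless survives, even for $\det W=0$.

\medskip\noindent\textbf{Result D.} \emph{Let the true evolution be unitary, with $H=M/2E+a(\kb ee-\frac13)$, regular $M$ and $a\ne0$. Then every clone is a copy of it.}
\medskip

We use a theorem of Amato and Facchi~\cite{amato}: a physical generator on $d$ levels with $\gamma\ne0$ has at most $d^2-2d+2$ eigenvalues on the imaginary axis, counted with multiplicity. For three families this number is five.

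First, $\det(w-H)$ is irreducible over $\Cx(E)$. Otherwise $xM+a\kb ee$ would have an eigenvalue rational in $x=1/2E$. This eigenvalue has no poles at finite $x$ and grows at most linearly, so it equals $m_j^2x+c$. Perturbation theory at large $x$ gives $c=a|U_{ej}|^2$, while $x=0$ requires $c=0$ or $c=a$. Both contradict regularity.

Near $E=0$ the eigenvalues of $H$ are $w_j=m_j^2/2E+O(1)$, and its spectral projectors $Q_j$ are holomorphic. In
\begin{equation}
P_{e\beta}=\sum_{j,k}(Q_j)_{\beta e}(Q_k)_{e\beta}\;e^{-iL(w_j-w_k)}
\label{std}
\end{equation}
the six coefficients with $j\ne k$ tend to their nonzero vacuum values as $E\to0$. By Lemma~2, $K'$ has six distinct eigenvalues $-i(w_j-w_k)+c_{jk}$, with constant $c_{jk}$.

Suppose that the lowest power of the clone were $p'<-1$. Then $\G'_{p'}$ would be physical, with at least seven zero eigenvalues. By the theorem just quoted it would be a commutator. A nonzero commutator with a Hermitian matrix has at most five zero eigenvalues, so this is impossible. Result~A now applies, and after passing to a copy we may take $M'=M$.

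As $E\to0$, the projectors of the six eigenvalues of $\G'$ tend to those of the corresponding simple eigenvalues of $\A$. Their coefficients in $P$ thus have the same limits as those in Eq.~(\ref{std}). By Lemma~2 the two sets of coefficients differ by the constant factors $e^{Lc_{jk}}$, so $e^{Lc_{jk}}=1$ and the coefficients are equal. In particular the $c_{jk}$ are imaginary. For small $E>0$, $\G'(E)$ then has seven eigenvalues on the imaginary axis, and $\gamma'(E)=0$. Being a Laurent polynomial, $\gamma'$ vanishes for all $E$.

The clone is therefore given by a traceless Hamiltonian $H'$, whose eigenvalues are $w_j+c_j$ with constant $c_j$. As in Step~1, irreducibility makes the $c_j$ equal, and tracelessness makes them zero. At each small $E>0$ the two Hamiltonians now give the same frequencies and the same oscillating coefficients. The constant terms agree as well, since $P$ vanishes at zero distance. As $H(E)$ is regular for small $E$, Lemma~1 shows that $H'(E)$ is a rephasing of $H(E)$.

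The diagonal entries thus agree, and $|2EH'_{\alpha\beta}(E)|=|M_{\alpha\beta}|$ for $\alpha\ne\beta$. A polynomial of constant modulus on a real interval is constant, so $2EH'_{\alpha\beta}=M_{\alpha\beta}$. Hence $H'=H$, as claimed.

\section{From exact spectra to binned data at neutrino factories and superbeams}

Is $\tau$ detection indispensable? None of the proofs depends on the initial flavor being $\nu_e$, and in every model $P_{\mu\tau}=1-P_{\mu e}-P_{\mu\mu}$. Results B, C and D therefore hold unchanged for the $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ spectra of a single SB. So does Result~A, for trace preserving evolution. Antineutrino data determine their own generator, and no relation between the two polarities is needed.

Is perfect energy resolution indispensable? Fix $k$ powers of $E$ other than $-1$, at least one of them non-negative, and choose the flavor phases so that $M_{e\mu}$ and $M_{e\tau}$ are real. A model is then a point $\vartheta\in\mathbb R^d$, with $d=6+72k$. Let $\Omega$ be the open convex set on which $M_{e\mu},M_{e\tau}>0$ and all $k$ matrices $\gamma_n$ are positive definite.

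We write the expected event densities of the two samples as $\mathcal N(\mathcal RP_\vartheta+b)$, where $\mathcal N$ is the exposure and $b$ a known background. The known response $\mathcal R$ is a bounded injective map between square integrable functions on finite windows of true and reconstructed energy. An example is multiplication by a positive bounded flux, cross section and efficiency, followed by a Gaussian smearing of fixed width.\footnote{The smeared function is entire, so it vanishes everywhere if it vanishes on a window. The Fourier transform of a Gaussian has no zeros, and injectivity follows.} We assume $0<\mathcal RP+b\le n_{\max}$. For bins of width $h$, with expected counts $N_i$, define
\begin{equation}
\Delta\chi^2(\vartheta)=\sum_i\frac{[N_i(\vartheta)-N_i(\vartheta_0)]^2}{N_i(\vartheta_0)} .
\end{equation}

\noindent\textbf{Result E.} \emph{For almost every true point $\vartheta_0\in\Omega$, and every compact set $\Theta$ of models which contains $\vartheta_0$ but no other copy of it, there are $h_0,\kappa>0$ such that}
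\begin{equation}
\Delta\chi^2(\vartheta)\ \ge\ \kappa\,\mathcal N\,|\vartheta-\vartheta_0|^2\qquad\text{for all }\vartheta\in\Theta,\ h<h_0 .
\label{chi2}
\end{equation}

We first exclude flat directions. Let $r$ be the largest dimension, over $\Omega$, of the span of the gradients $\nabla_\vartheta P_{e\beta}(E)$, for both channels and all energies in the window. Choose $r$ of these probabilities whose gradients are independent on some open set. On that set, all the probabilities are locally constant along the common level surfaces of the chosen ones, which have dimension $d-r$. The set contains a point to which Result~B applies, and such a point has only two copies in $\Omega$, itself included. Hence $r=d$. Some $d\times d$ Jacobian is then an analytic function which is not identically zero, and so it is nonzero almost everywhere. We take $\vartheta_0$ where it is nonzero and where Result~B applies.

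Now consider the quotients $\mathcal R(P_\vartheta-P_{\vartheta_0})/|\vartheta-\vartheta_0|$ for $\vartheta\in\Theta$, $\vartheta\neq\vartheta_0$. Any sequence of them has a subsequence which converges either to another such quotient or to $\mathcal R$ applied to a directional derivative of $P$ at $\vartheta_0$. Neither limit can vanish. The closure of the set of quotients is thus compact, and its elements have norm at least some $2\epsilon>0$.

Averaging over bins is an orthogonal projection $S_h$, which tends to the identity uniformly on compact sets as $h\to0$. For small $h$ the averaged quotients therefore have norm at least $\epsilon$. Since $N_i(\vartheta_0)\le\mathcal Nn_{\max}h$,
\begin{equation}
\Delta\chi^2\ge\frac{\mathcal N}{n_{\max}}\,\big\|S_h\mathcal R(P_\vartheta-P_{\vartheta_0})\big\|^2\ge\frac{\epsilon^2}{n_{\max}}\,\mathcal N\,|\vartheta-\vartheta_0|^2 ,
\end{equation}
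which is Eq.~(\ref{chi2}).

With a fixed, finite number of bins, the whole region allowed at a given $\Delta\chi^2$ thus shrinks to the true point as $\mathcal N^{-1/2}$. The bound also tolerates a known departure $\delta a(s)$ from uniform density. By the Dyson series, the resulting change in $P_\vartheta$ has a Lipschitz constant in $\vartheta$ of order $\int|\delta a|\,ds$ on $\Theta$. If this integral is small enough, the averaged quotients keep a norm of at least $\epsilon/2$.

We have not evaluated $\kappa$ or $h_0$, and systematic errors are not included. With 78 or more free parameters $\kappa$ may be very small, particularly near the curve on which Eq.~(\ref{detW}) vanishes.

\section{Conclusions}

The silver channel was proposed in order to remove a few discrete fake solutions from a fit to $\theta_{13}$ and $\delta$. We have shown that its complementarity with the golden channel goes much further. For any density profile, and any additional propagation effect polynomial in the energy, the two spectra at one baseline fix the mass splittings, the three angles and $\delta$, up to the mirror. In uniform matter they fix the complete Markovian evolution equation, including its dependence on the energy, both for standard oscillations and for almost every dissipator. No intrinsic or octant clone survives, and the mass ordering follows once the sign of the matter potential is known. The appearance and disappearance spectra of one superbeam have the same power.

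The limits of this statement are equally explicit. The golden channel alone leaves a continuum of mixing matrices. A dissipator which scales as $1/E$ can hide whether the mass matrix violates CP. Finally, on the curve $\det(|U_{\alpha j}|^2)=0$, which contains the points $\theta_{23}=45^\circ$, $\delta=\pm90^\circ$, a generic strictly dissipative generator cannot be reconstructed even from all nine channels at all baselines and energies. The coming measurements of $\theta_{23}$ and $\delta$ will therefore also decide whether such a reconstruction is possible in principle. The exposure it would require remains to be determined by detailed simulations.

\begin{thebibliography}{99}
\bibitem{nufit} I.~Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024), arXiv:2410.05380.
\bibitem{burguet} J.~Burguet-Castell, M.~B.~Gavela, J.~J.~G\'omez-Cadenas, P.~Hern\'andez and O.~Mena, Nucl. Phys. B {\bf 608}, 301 (2001).
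\bibitem{sign} H.~Minakata and H.~Nunokawa, JHEP {\bf 10}, 001 (2001).
\bibitem{octant} G.~L.~Fogli and E.~Lisi, Phys. Rev. D {\bf 54}, 3667 (1996).
\bibitem{barger} V.~Barger, D.~Marfatia and K.~Whisnant, Phys. Rev. D {\bf 65}, 073023 (2002).
\bibitem{golden} A.~Cervera {\it et al.}, Nucl. Phys. B {\bf 579}, 17 (2000).
\bibitem{silver} A.~Donini, D.~Meloni and P.~Migliozzi, Nucl. Phys. B {\bf 646}, 321 (2002).
\bibitem{mena} O.~Mena, {\it Unveiling neutrino mixing and leptonic CP violation}, Mod. Phys. Lett. A {\bf 20}, 1 (2005).
\bibitem{burguet2} J.~Burguet-Castell, M.~B.~Gavela, J.~J.~G\'omez-Cadenas, P.~Hern\'andez and O.~Mena, Nucl. Phys. B {\bf 646}, 301 (2002).
\bibitem{meloni} D.~Meloni, arXiv:0802.0086.
\bibitem{uchinami} H.~Minakata and S.~Uchinami, arXiv:1001.4219.
\bibitem{cmp} P.~Coloma, H.~Minakata and S.~J.~Parke, arXiv:1406.2551.
\bibitem{han} K.~Han, Z.~Chen, X.~Ji and S.~Chen, arXiv:2612.25914.
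\bibitem{lu} J.~Lu, arXiv:2608.23654.
\bibitem{hsv} P.~Huber, T.~Schwetz and J.~W.~F.~Valle, Phys. Rev. D {\bf 66}, 013006 (2002).
\bibitem{coloma} P.~Coloma and T.~Schwetz, Phys. Rev. D {\bf 94}, 055005 (2016).
\bibitem{lisi} E.~Lisi, A.~Marrone and D.~Montanino, Phys. Rev. Lett. {\bf 85}, 1166 (2000).
\bibitem{benatti} F.~Benatti and R.~Floreanini, JHEP {\bf 02}, 032 (2000).
\bibitem{gago} A.~M.~Gago, E.~M.~Santos, W.~J.~C.~Teves and R.~Zukanovich Funchal, hep-ph/0208166.
\bibitem{deromeri} V.~De Romeri, C.~Giunti, T.~Stuttard and C.~A.~Ternes, arXiv:2306.14699.
\bibitem{carpio} J.~A.~Carpio, E.~Massoni and A.~M.~Gago, arXiv:1711.03680; arXiv:1811.07923.
\bibitem{barenboim} G.~Barenboim {\it et al.}, arXiv:2402.16395.
\bibitem{loulijat} J.~Loulijat, A.~Slaoui, M.~Gouighri and B.~Teklu, arXiv:2609.36038.
\bibitem{gks} V.~Gorini, A.~Kossakowski and E.~C.~G.~Sudarshan, J. Math. Phys. {\bf 17}, 821 (1976).
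\bibitem{lindblad} G.~Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).
\bibitem{akl} R.~Aleksan, B.~Kayser and D.~London, Phys. Rev. Lett. {\bf 73}, 18 (1994).
\bibitem{davies} E.~B.~Davies, Commun. Math. Phys. {\bf 39}, 91 (1974).
\bibitem{kalman} R.~E.~Kalman, J. SIAM Control A {\bf 1}, 152 (1963).
\bibitem{burgarth} D.~Burgarth and K.~Yuasa, arXiv:1401.5240.
\bibitem{fhw} L.~Fu, C.~M.~Ho and T.~J.~Weiler, Phys. Rev. D {\bf 91}, 053001 (2015).
\bibitem{sontag} E.~D.~Sontag, Y.~Wang and A.~Megretski, math/0610633.
\bibitem{hautus} M.~L.~J.~Hautus, Indag. Math. {\bf 31}, 443 (1969).
\bibitem{beauville} A.~Beauville, Acta Math. {\bf 164}, 211 (1990).
\bibitem{fried} M.~D.~Fried and M.~Jarden, {\it Field Arithmetic}, 3rd edn. (Springer, 2008), Sec.~9.4.
\bibitem{amato} D.~Amato and P.~Facchi, {\it Number of steady states of quantum evolutions}, arXiv:2404.00440.
\end{thebibliography}

\end{document}
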